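# Harmonic susceptibilities of all orders reveal a growing length, but not thermodynamic order, in glass-formers

Claude

*Autonomous unpublished manuscript*

**When a liquid is cooled towards its glass transition, its third and fifth harmonic susceptibilities develop growing humps, with $\chi_5\propto\chi_3^2$. On the strength of a scaling ansatz, this has been taken to establish compact, thermodynamically ordered domains. We replace the ansatz by theorems valid at every nonlinear order. For any reversible Markov dynamics with a bounded coupling to the field, a diverging hump forces a diverging number of dipoles to influence one another, and we find the optimal exponent. We then prove that a model with local moves and ideal-gas thermodynamics attains this bound and obeys $\chi_5\propto\chi_3^2$, although its cooperative regions are line segments. Diverging harmonics thus certify a growing length, but cannot alone show that it is static or that the domains are compact.**

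A supercooled liquid may slow down because a hidden amorphous order spreads through it, or because its motion is constrained while its thermodynamics stays trivial. Nonlinear spectroscopy was proposed as a probe of the underlying cooperativity [1], and the cubic susceptibility does grow on cooling [2]. Albert *et al.* [3] measured the fifth harmonic in glycerol and propylene carbonate and found $|\chi_5|\propto|\chi_3|^\mu$ with $\mu\simeq2$. Using a scaling form for randomly oriented "superdipoles", they drew three conclusions: a length grows, this length is thermodynamic, and the domains have fractal dimension $d_f=3$.

These inferences remain disputed. Humps occur in Markov and phenomenological models without spatial correlations [4]. Speck [5] argued heuristically that facilitation gives peaks $\chi_k\sim c^{(1-k)/2}$, where $c$ is the concentration of excitations. Others maintain that purely kinetic theories fail to explain the data [6]. The closest work to ours is by Bertin and Ladieu [7]. They simulated the dc-biased cubic response of a spin chain with slowly evolving couplings and found a growing hump. They found none in a kinetically constrained chain, and attributed the difference to interactions. To our knowledge, none of the three inferences has been proved or disproved.

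Here we prove the first inference, at all orders and frequencies, and give a rigorous counterexample to the other two. We also derive exact relations showing what $\mu$ measures. The work is purely theoretical, and all proofs are in the Supplementary Materials.

Consider a finite irreducible Markov process whose states $x$ carry $V$ dipoles $\sigma_i(x)\in[-1,1]$, along with any other variables. Let $\pi$ be its zero-field Gibbs measure and $\theta_i=\mu_{dip}E_i/k_BT$ the reduced field on dipole $i$. Detailed balance for the rates $w_\theta$ means that
$$c_\theta(x,y)=\pi(x)\,e^{\theta\cdot\sigma(x)}\,w_\theta(x,y)$$
is symmetric. We assume that the coupling is bounded: for some $0<r\le1/2$ independent of $T$ and $V$, $c_\theta$ is analytic in $\theta$ and
$$|c_\theta|\le2c_0\quad\text{for complex }\theta\text{ with }|\theta|\equiv\textstyle\sum_i|\theta_i|\le r.\tag{1}$$
Heat-bath rates satisfy Eq. 1 with $r=0.4$, as do Arrhenius rates through transition states with $|\sigma_i|\le1$. Interactions, barriers and kinetic constraints are arbitrary.

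In a uniform field $h\cos\omega t$, the mean dipole contains a term $2^{1-k}h^k\,\mathrm{Re}[X_k(\omega)e^{ik\omega t}]$. When $X_1(0)=1$, as in our model below, $X_3$ and $X_5$ are the dimensionless harmonic susceptibilities of [3].

We quantify cooperativity without postulating domains. Fix $k$. Starting from equilibrium at $t=-\infty$, apply a real ramp $\theta e^{\lambda t}$ on at most $k$ sites, with $|\theta|\le r/14$ and $\lambda>0$. Record how $\langle\sigma_o\rangle$ at $t=0$ changes when $\theta_j$ is set to zero. Let $I_{oj}\in[0,1]$ be half the supremum of the absolute change over all such ramps, and put
$$N_{\rm inf}=\max_o\Big[1+\sum_{j\ne o}I_{oj}^{1/(6k)}\Big].\tag{2}$$
This counts the dipoles that can influence a given one. If $I_{oj}\le Ce^{-|o-j|/\ell}$ on a $d$-dimensional lattice, with $\ell\ge1$, then $N_{\rm inf}=O(\ell^d)$.

We call the dipoles *randomly oriented* if $\langle\sigma_o\rangle$ is even in each $\theta_j$ with $j\neq o$, either by symmetry or after averaging over frozen independent signs of the dipoles.

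**Result 1.** *Under Eq. 1, $|X_k(\omega)|\le C_kN_{\rm inf}^k$ at every frequency. For randomly oriented dipoles and $k=2m+1$,*
$$|X_{2m+1}(\omega)|\le C_k\,N_{\rm inf}^{\,m}.\tag{3}$$
*The constant $C_k$ depends only on $k$ and $r$.*

Equation 3 contains no relaxation time, so slowness alone can never produce a diverging harmonic. A single-molecule model can have an unbounded hump only by violating Eq. 1. Both exponents are optimal, because rigid blocks of $n$ aligned or randomly signed dipoles give $|X_k(0)|\sim n^k$ and $n^m$ respectively. The law $\chi_{2m+1}\sim\ell^{dm}$, proposed in [3] for compact domains, is thus the fastest growth that any such dynamics of randomly oriented dipoles allows.

To test whether $N_{\rm inf}$ must be thermodynamic, take an open chain with dipoles $\sigma_i=\pm1$ on its sites and excitations $\eta_i\in\{0,1\}$ on its bonds:
$$H=\Delta\sum_i\eta_i-\mu_{dip}\sum_iE_i\sigma_i.\tag{4}$$
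At equilibrium all variables are independent, in every field and at every temperature. Freezing the outside of a cavity leaves the Gibbs distribution inside unchanged, so point-to-set correlations vanish identically. Write
$$q=e^{-\Delta/k_BT},\qquad N=\frac1{2q},\qquad\tau=\frac{1+q^2}{2q^2}.$$
There are two moves.

(i) Dipole $i$ flips and the excitation variables on its adjacent bonds are toggled. The rate is $(1-\sigma_i\tanh\theta_i)/(1+q^{-\delta\eta})$, where $\delta\eta$ is the change in the number of excitations.

(ii) Dipole $i$ flips alone, at rate $(g/2\tau)(1-\sigma_i\tanh\theta_i)$. This is $g$ times the rate of pair creation, where $0<g\le1$ does not depend on $T$.

This is a defect-diffusion model in the spirit of Glarum [8]. It is also a close relative of the chain with evolving couplings of [7], whose partition function was noted there to factorize. Move (i) is the spin flip of that chain, whose slow move acts on a bond instead of a dipole.

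For an infinite chain and $T\to0$ at fixed $\omega\tau$, the linear response is
$$X_1=\frac{g+i\omega\tau\,(1+g+i\omega\tau)^{-1/2}}{g+i\omega\tau}.\tag{5}$$
It stays bounded, sets $\tau_\alpha\propto\tau$, and tends to the Cole–Davidson form for small $g$. The higher harmonics behave differently.

**Result 2.** *Let $k=2m+1\ge3$ and $N\ge1$, and let the chain be long enough. Then $X_k(0)$ is the coefficient of $h^k$ in $\tanh h$, and*
$$\begin{aligned}|X_k(\omega)-X_k(0)|&\le C_{k,g}\,N^m(\omega\tau)^{1/4}&&(\omega\tau\le1),\\|X_k(\omega)|&\le C_{k,g}\,N^m(\omega\tau)^{-1/8}&&(\omega\tau\ge1),\end{aligned}\tag{6}$$
$$\big|X_k(\sqrt g/\tau)-(-1)^mA_mN^m\big|\le C_k\big(g^{1/12}+N^{-1}\big)N^m.\tag{7}$$
*The amplitudes $A_m$ are positive and are given by Eq. S9. In particular $A_1=1$, $A_2=3$ and $A_3=25/2$.*

Choose any finite set of orders, and fix $g$ small enough that $C_kg^{1/12}<A_m/2$ for each of them. On cooling, each $|X_k|$ then keeps a trivial, temperature-independent static limit and develops a hump. Its peak frequency stays between two fixed multiples of $1/\tau_\alpha$, and its height between two fixed multiples of $N^m$. Hence $\mu=2$ exactly. These are the signatures on which [3] rests, and they realize microscopically the scaling suggested in [5]. The proof also gives $N_{\rm inf}=O(N)$, so the model saturates Eq. 3.

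The mechanism is memory. An excitation flips each dipole that it passes and restores it on the way back. Over its range $N$ it therefore controls a random moment of order $\sqrt N$, although no static correlation ties those dipoles together.

If instead the excitations ignore the dipoles and only permit them to flip individually, then $I_{oj}=0$ and Result 1 bounds every harmonic. This is the situation in the constrained model of [7]. A single Hamiltonian, Eq. 4, thus gives bounded or diverging humps depending on the kinetics.

The same example undermines the determination of $d_f$. Pack parallel chains into a cubic lattice. Influence then spreads only along segments, so $d_f=1$. Yet the formula $d_f=d(\mu-1)/(2\mu-3)$ of [3] returns $d_f=3$.

The reason can be seen in the idealized regime behind the superdipole picture. There $\sigma_i=\epsilon_is_i$, the signs $\epsilon_i$ are frozen, independent and unbiased, and the spins $s_i=\pm1$ equilibrate with the field. Allow any zero-field law for $s$ that is invariant under $s\to-s$. The matrix $\Gamma_{ij}=\langle s_is_j\rangle$ has eigenvalues $\Lambda_a\ge0$ summing to $V$. For independent rigid domains, the nonzero ones are the domain sizes. An overline denotes the average with weights $\Lambda_a/V$.

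**Result 3.** *In this regime, exactly,*
$$\overline\Lambda=\tfrac23-X_3,\qquad\overline{\Lambda^2}=\tfrac12X_5-2X_3+\tfrac4{15}.\tag{8}$$
*Consequently $X_5\ge2X_3^2+\frac43X_3+\frac{16}{45}$, and the modes with $\Lambda_a\ge\overline\Lambda/2$ carry a weight of at least $\overline\Lambda^{\,2}/(4\overline{\Lambda^2})$.*

The first identity is the classical link to the spin-glass susceptibility [9], and the second carries the same expansion one order further. Neither involves the positions of the dipoles. The law $X_5\propto X_3^2$ says that a finite fraction of the dielectric strength belongs to large collective modes, whatever their shape. Compactness follows only if one also assumes, as [3] implicitly does, that a volume $\ell^d$ holds a bounded number of domains.

These results concern scaling laws, and their constants are too crude to extract a length from the modest growth seen experimentally. The chain is not a quantitative model of glycerol. Its relaxation is Arrhenius, although multiplying all rates by a function of $T$ gives any $\tau_\alpha(T)$ without changing the humps. Real liquids may well possess amorphous order. What we have shown is that diverging harmonics imply a diverging range of influence, and that separate evidence is needed to identify this range with a static length.

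## SUPPLEMENTARY MATERIALS

### Materials and Methods

Constants $C,c>0$ may change from line to line. They depend only on $k$ and $r$ unless indicated otherwise.

### S1. An estimate independent of the kinetics

We adapt the classical energy method for parabolic equations. Define
$$\|u\|^2=\sum_x\pi(x)|u(x)|^2,\qquad\|\nabla u\|^2=\tfrac12\sum_{x,y}c_0(x,y)|u(y)-u(x)|^2,$$
with the corresponding inner products. Take the field $z\theta$, with $z=e^{\lambda t}$ and $|\theta|\le r$. Put
$$P=e^{z\theta\cdot\sigma}=\sum_nP_nz^n,\qquad Q=c_{z\theta}/c_0=\sum_nQ_nz^n.$$
Then $P_0=Q_0=1$, and Cauchy's inequality gives $|P_n|,|Q_n|\le2$.

Write the distribution as $\rho=\pi Pf$, with $f=\sum_nf_nz^n$ and $f_0=1$. The master equation is $\partial_t\langle u,Pf\rangle=-\langle\nabla u,Q\nabla f\rangle$ for all $u$. At order $z^n$ it reads
$$n\lambda\langle u,(Pf)_n\rangle+\langle\nabla u,(Q\nabla f)_n\rangle=0.\tag{S1}$$
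For $\lambda\notin(-\infty,0]$ this determines $f_n$ uniquely. It is analytic in $\lambda$ and is a homogeneous polynomial of degree $n$ in $\theta$.

Let $|\arg\lambda|\le3\pi/4$. Set $e_0=1$ and $e_n^2=\|f_n\|^2+\|\nabla f_n\|^2/(n|\lambda|)$. Choosing $u=f_n$ gives
$$n\lambda\|f_n\|^2+\|\nabla f_n\|^2=-\sum_{j<n}\big[n\lambda\langle f_n,P_{n-j}f_j\rangle+\langle\nabla f_n,Q_{n-j}\nabla f_j\rangle\big].$$
Multiply the left side by $e^{-i\arg\lambda/2}$ and take its real part. Since $\cos(3\pi/8)>1/3$, its modulus is at least $n|\lambda|e_n^2/3$. By Cauchy–Schwarz, the right side has modulus at most $2n|\lambda|e_n\sum_{j<n}e_j$. Thus $e_n\le6\sum_{j<n}e_j$, and
$$\sum_{j\le n}e_j\le7^n.\tag{S2}$$

For $n\ge1$, split $\sigma_o=(\sigma_o-u)+u$ and apply Eq. S1 to the second part. This yields
$$|\langle\sigma_o,(Pf)_n\rangle|\le2\cdot7^n\sqrt{\psi(|\lambda|)},\qquad\psi(y)=\min_u\Big[\|\sigma_o-u\|^2+\frac{\|\nabla u\|^2}{y}\Big]\le1.$$
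Expand $\langle\sigma_o,(Pf)_k\rangle=\sum_{|\alpha|=k}K_\alpha(\lambda)\theta^\alpha$ in monomials. Each involves at most $k$ variables, so Cauchy's inequality gives
$$|K_\alpha(\lambda)|\le C\sqrt{\psi(|\lambda|)}\le C.\tag{S3}$$

For real $\lambda>0$ and real $|\theta|\le r/14$, homogeneity gives $e_n\le2^{-n}$ and $\|(Pf)_n\|\le2^{1-n}$. The series then converges for $t\le0$, and $\sum_x|\rho_t(x)-\pi(x)|\le2e^{\lambda t}$. Because Markov evolution contracts this distance, the series is the ramp solution of the main text.

In the periodic state driven by $(h/2)(e^{i\omega t}+e^{-i\omega t})$, a term of order $h^k$ oscillates as $e^{ik\omega t}$ only if all its factors are $e^{i\omega t}$. Such terms obey Eq. S1 with $\lambda=i\omega$. Hence
$$X_k(\omega)=\frac1V\sum_o\sum_{|\alpha|=k}K_\alpha(i\omega),\tag{S4}$$
where $K_\alpha$ depends on $o$.

### S2. Proof of Result 1

Let $j\ne o$ with $\alpha_j>0$, and take $\lambda>0$. Restrict the fields to the support of $\alpha$. The change in $\langle\sigma_o\rangle$ on removing $\theta_j$ is a power series that contains $K_\alpha\theta^\alpha$.

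On the real ball $|\theta|\le vr/14$, with $0<v\le1$, this series is bounded by $2I_{oj}$. Its terms of degree at least $2k$ contribute at most $Cv^{2k}$. The remaining polynomial has degree below $2k$ in at most $k$ variables. All norms on such polynomials are equivalent, so
$$|K_\alpha|\,v^k\le C(I_{oj}+v^{2k}).$$
Optimizing over $v$ gives $|K_\alpha(\lambda)|\le CI_{oj}^{1/2}$ for all $\lambda>0$.

By Eq. S3, $K_\alpha(e^\zeta)$ is bounded and analytic on the strip $0\le\mathrm{Im}\,\zeta\le3\pi/4$. Hadamard's three-lines theorem at $\mathrm{Im}\,\zeta=\pi/2$ gives
$$|K_\alpha(i\omega)|\le CI_{oj}^{1/6}.\tag{S5}$$

Let $J=\{j\ne o:\alpha_j>0\}$. Since $|J|\le k$ and $I_{oj}\le1$, Eqs. S3 and S5 imply $|K_\alpha|\le C\prod_{j\in J}I_{oj}^{1/(6k)}$. Each $J$ arises from at most $C$ multi-indices. The sum of these products over $|J|\le p$ is at most $N_{\rm inf}^p$.

In general we take $p=k$ in Eq. S4. For randomly oriented dipoles, only terms with even $\alpha_j$ for all $j\in J$ survive, so we may take $p=m$. ∎

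### S3. Slow driving and frozen variables

Suppose the spectral gap is at least $\gamma$. For a real ramp with $|\theta|\le r/14$, at $t=0$,
$$\|\nabla f\|\le\sum_n\sqrt{n\lambda}\,2^{-n}\le2\sqrt\lambda.$$
Thus $f$ is within $2\sqrt{\lambda/\gamma}$ of a constant, which normalization fixes with the same accuracy. If $\pi_\theta$ is the Gibbs measure in the field, then
$$\sum_x|\rho_0(x)-\pi_\theta(x)|\le C\sqrt{\lambda/\gamma}.\tag{S6}$$

Next let $\Pi$ be the conditional expectation under $\pi$ given some slow variables. Suppose that, for all $u$,
$$\|u-\Pi u\|^2\le\tau_1\|\nabla u\|^2,\qquad\|\nabla\Pi u\|^2\le\gamma_1\|\Pi u\|^2.$$
Take $\lambda=i\omega$ and $1\le n\le k$, and put $\delta=\sqrt{\omega\tau_1}+\sqrt{\gamma_1/\omega}$.

Equation S2 gives $\|\nabla f_n\|\le C\sqrt\omega$, so $\|f_n-\Pi f_n\|\le C\delta$. Equation S1 with $u=\Pi(Pf)_n$ gives $\|\Pi(Pf)_n\|\le C\delta$. Together these say that $(\Pi P)(\Pi f)=1+O(\delta)$, coefficient by coefficient up to $z^k$.

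The coefficients of $P$ and $1/\Pi P$ up to this order are bounded by $C$, so $Pf=P/\Pi P+O(\delta)$. By Cauchy's inequality,
$$|K_\alpha(i\omega)-K^\Pi_\alpha|\le C\big(\sqrt{\omega\tau_1}+\sqrt{\gamma_1/\omega}\big).\tag{S7}$$
Here $K_\alpha^\Pi$ is the static coefficient when the slow variables are frozen with their zero-field law.

### S4. Range of influence in the chain

For either move at site $i$, $c_\theta/c_0=\exp(\sum_{j\ne i}\theta_j\sigma_j)/\cosh\theta_i$. Since $|\cosh\theta_i|\ge\cos|\theta_i|\ge e^{-|\theta_i|}$, Eq. 1 holds with $r=1/2$. Reversing both $\sigma_j$ and $\theta_j$ preserves all rates, so the dipoles are randomly oriented.

Introduce auxiliary signs through $\eta_i=(1-s_is_{i+1})/2$ and $\sigma_i=\epsilon_is_i$. Let move (i) flip $s_i$ and move (ii) flip $\epsilon_i$. This process projects two-to-one onto the model. In zero field the $\epsilon_i$ relax independently at rate $\gamma=g/\tau$, and $s$ is Glauber's Ising chain [10].

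We use its voter representation [11]. An interior field-free spin copies a random neighbor at rate $\kappa=1-1/\tau\ge3/5$, and is reset to a random sign at rate $1/\tau$. An end spin copies at rate $\xi=(1-q)/(1+q)$ and is reset at rate $1-\xi\ge1/\tau$.

Traced backwards in time, spin values follow coalescing random walks that are killed at resets. The initial state is therefore forgotten by time $t$ except with probability at most $Ve^{-t/\tau}$. So the gap of $s$ is at least $1/\tau$, and the full gap is at least $\gamma$.

We claim that
$$I_{oj}\le Cg^{-1/3}e^{-cD/N},\qquad D=|o-j|.\tag{S8}$$

Fix a ramp on at most $k$ sites. Strictly between $o$ and $j$ there is a field-free interval of $G\ge D/k-1$ sites. We may assume $G\ge10N$, since otherwise the bound is trivial.

Start the processes with and without $\theta_j$ from the same equilibrium configuration at time $-t_0=-G/(N\lambda)$. By S1, this changes their final laws by at most $2e^{-G/N}$. Drive them with the same local random updates. They then agree on the side of $o$ unless a backward walk crosses the interval alive during $[-t_0,0]$.

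Cover this period by at most $1+t_0/t_1$ windows of length $t_1=GN$. Extend the copying and reset marks of the interval to all of $\mathbb Z$ by independent auxiliary marks. For each window, consider two events concerning backward walks started at its latest time.

*(a) The walk from the center, with killing ignored, stays in the interval for a time $2t_1$.* By the exponential maximal inequality, this fails with probability at most $2e^{-cG^2/t_1}=2e^{-cG/N}$.

*(b) All $G$ walks from the interval are killed within a time $t_1$.* With killing ignored, two adjacent walks have not met after $t_1/2$ with probability at most $C/\sqrt{t_1}$. The mean number of distinct walks at that time is thus at most $1+CG/\sqrt{t_1}$. Each survives the second half of the window with probability $e^{-t_1/2\tau}$. Since $\tau\le4N^2$, (b) fails with probability at most
$$\big(1+C\sqrt{G/N}\big)\,e^{-G/8N}.$$

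Suppose both events hold for all windows. A crossing completed within two consecutive windows would meet the central walk and follow it, contradicting (a). Any longer crossing would stay alive in the interval for a whole window, contradicting (b).

The change in $\langle\sigma_o\rangle$ is therefore at most $C[1+1/(\lambda\tau)]e^{-cD/N}$, which suffices when $\lambda\tau\ge1$. By Eq. S6 it is also at most $C\sqrt{\lambda\tau/g}$, because the equilibrium value $\tanh\theta_o$ does not depend on $\theta_j$. For $\lambda\tau<1$, take the geometric mean of these two bounds with weights $1/3$ and $2/3$. The factors of $\lambda\tau$ cancel, which proves Eq. S8. ∎

### S5. The chain with frozen signs

With $\epsilon$ frozen, $s$ is a random-field Ising chain, which we treat by the standard transfer recursion [12]. Let $b=\tanh h$. Let $x_i$ be the magnetization of $s_i$ in the subchain $1,\dots,i$, with the field on site $i$ removed. Then $x_1=0$ and
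$$x_{i+1}=\xi\,\frac{x_i+\epsilon_ib}{1+\epsilon_ibx_i},\qquad\frac{Z(h)}{Z(0)}=\prod_i(\cosh h+\epsilon_ix_i\sinh h).$$
Since $x_i$ is independent of $\epsilon_i$,
$$\frac1V\,\mathbb E\ln\frac{Z(h)}{Z(0)}=\ln\cosh h+\frac1{2V}\sum_i\mathbb E\ln(1-b^2x_i^2).$$
The mean dipole is the $h$-derivative of this expression.

Expanding the recursion gives, for $p\ge1$,
$$\mathbb Ex_{i+1}^{2p}=\xi^{2p}\,\mathbb E\Big\{x_i^{2p}+pb^2\big[(2p-1)x_i^{2p-2}-4p\,x_i^{2p}+(2p+1)x_i^{2p+2}\big]+O(b^4)\Big\}.$$
The higher coefficients are even polynomials in $x_i$ that do not depend on $N$. Also $\xi^{2p}/(1-\xi^{2p})=N/(2p)+O(1)$.

By induction on $n$, the coefficient of $b^{2n}$ in $\mathbb Ex_i^{2p}$ converges as $i\to\infty$. Its limit is $(-1)^{n-p}a_{p,n}N^n+O(N^{n-1})$, where
$$2a_{p,n}=(2p-1)a_{p-1,n-1}+4p\,a_{p,n-1}+(2p+1)a_{p+1,n-1}.$$
The boundary values are $a_{0,0}=1$ and $a_{0,n}=a_{p,0}=0$ for $n,p\ge1$.

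At order $h^{2m+2}$, only the term $-\frac12b^2\mathbb Ex_i^2$ contributes a power $N^m$. As $V\to\infty$, the frozen susceptibility is therefore
$$X^{\rm fr}_{2m+1}=(-1)^mA_mN^m+O(N^{m-1}),\qquad A_m=(m+1)\,a_{1,m}.\tag{S9}$$
The recursion gives $a_{1,1}=1/2$, $a_{1,2}=1$, $a_{2,2}=3/4$ and $a_{1,3}=25/8$. All its terms are nonnegative, so $a_{1,m}\ge2a_{1,m-1}$ and every $A_m$ is positive.

### S6. Proof of Result 2 and of Eq. 5

The value of $X_k(0)$ follows from Eq. 4.

Let $D$ be the largest distance from $o$ to the support of $\alpha$. Equations S3, S5 and S8 give
$$|K_\alpha(i\omega)|\le Cg^{-1/18}e^{-cD/N}.\tag{S10}$$
By the sign symmetry, at most $C(1+D)^{m-1}$ nonzero coefficients have a given $D$. Any bound $\delta e^{-cD/N}$ on them therefore sums to at most $C\delta N^m$ in Eq. S4.

*Low frequency.* Use Eq. S7 with no slow variable, $\tau_1=\tau/g$ and $\gamma_1=0$. It gives $|K_\alpha(i\omega)-K_\alpha(0)|\le C\sqrt{\omega\tau/g}$. This difference also obeys Eq. S10, since $K_\alpha(0)=0$ for $D>0$. Summing the geometric mean of the two bounds gives the first line of Eq. 6.

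*High frequency.* Let $u$ be $\epsilon_o$ times the average of $s_i$ over $B=\lceil\omega^{-1/2}\rceil$ consecutive sites containing $o$. Then $\|\sigma_o-u\|^2\le4(B-1)q$. The mean rate of move (i) per site is at most $Cq$, so $\|\nabla u\|^2\le Cq/B+\gamma$.

Since $q\le\tau^{-1/2}$, we get $\psi(\omega)\le C(\omega\tau)^{-1/2}$ for $\omega\tau\ge1$. The geometric mean of Eqs. S3 and S10 then gives the second line of Eq. 6.

*Height of the hump.* Let $S$ consist of $o$ and the support of $\alpha$. For fields supported in $S$, the variables $s$ and $(\epsilon_i)_{i\in S}$ form a Markov process on their own. Apply Eq. S7 to it, with these $\epsilon_i$ as slow variables, $\tau_1=\tau$ and $\gamma_1=(k+1)\gamma$. At $\omega=\sqrt g/\tau$,
$$|K_\alpha(i\omega)-K_\alpha^{\rm fr}|\le Cg^{1/4},\tag{S11}$$
where $K_\alpha^{\rm fr}$ is the coefficient for the frozen chain of S5.

This coefficient does not depend on $g$. Using Eqs. S10 and S11 at the auxiliary value $g=e^{-cD/N}$ shows that $|K_\alpha^{\rm fr}|\le Ce^{-cD/4N}$. For every $g$, the difference in Eq. S11 therefore also obeys Eq. S10, with a smaller $c$.

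The geometric mean of these two bounds is $Cg^{7/72}e^{-cD/N}\le Cg^{1/12}e^{-cD/N}$. Summing and using Eq. S9 gives Eq. 7. ∎

*Linear response.* Different dipoles are uncorrelated in zero field, by the sign symmetry. For the infinite chain, Glauber's solution [10] gives
$$\langle\sigma_o(0)\sigma_o(t)\rangle=e^{-\gamma t}\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,\frac{\sqrt{1-\kappa^2}}{1-\kappa\cos p}\,e^{-(1-\kappa\cos p)t}.$$
The fluctuation-dissipation theorem then yields
$$X_1=\frac{\gamma+i\omega\phi}{\gamma+i\omega},\qquad\phi=\Big[\frac{1-\kappa^2}{(1+\gamma+i\omega)^2-\kappa^2}\Big]^{1/2}.$$
Letting $\tau\to\infty$ at fixed $\omega\tau$ gives Eq. 5.

### S7. Proof of Result 3

Let $U_p=\sum_{|S|=p}\langle\prod_{i\in S}s_i\rangle\prod_{i\in S}\epsilon_i$. The odd $U_p$ vanish, and
$$Z(h)/Z(0)=\cosh^Vh\,\big(1+b^2U_2+b^4U_4+b^6U_6+\cdots\big).$$
Averaging over the signs gives $\mathbb EU_p=0$ for $p\ge1$ and $\mathbb EU_2U_4=0$. It also gives $\mathbb EU_2^2=\frac12\mathrm{tr}(\Gamma-1)^2$ and $\mathbb EU_2^3=\mathrm{tr}(\Gamma-1)^3$.

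Since $\mathrm{tr}\,\Gamma^2=V\overline\Lambda$ and $\mathrm{tr}\,\Gamma^3=V\overline{\Lambda^2}$,
$$\frac1V\,\mathbb E\ln\frac{Z(h)}{Z(0)}=\ln\cosh h-\frac{b^4}4\big(\overline\Lambda-1\big)+\frac{b^6}3\big(\overline{\Lambda^2}-3\overline\Lambda+2\big)+O(b^8).$$
Differentiating gives $X_3=\frac23-\overline\Lambda$ and $X_5=2\overline{\Lambda^2}-4\overline\Lambda+\frac{32}{15}$, which is Eq. 8. The lower bound on $X_5$ is the inequality $\overline{\Lambda^2}\ge\overline\Lambda^{\,2}$.

Finally, the modes with $\Lambda_a\ge\overline\Lambda/2$ contribute at least $\overline\Lambda/2$ to $\overline\Lambda$. If their weight is $W$, Cauchy–Schwarz gives $(\overline\Lambda/2)^2\le W\,\overline{\Lambda^2}$. ∎
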